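\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage{hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\from}{\colon}
\newcommand{\Qnil}{Q_{\mathrm{nil}}}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\dee}{d}
\DeclareMathOperator{\img}{Im}
\DeclareMathOperator{\en}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
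\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Rank and freeness of profinite groups of substitutions]{Rank and freeness of profinite groups associated with primitive substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rank of every $\omega$-presented profinite group and decide whether it is free. If $G$ is presented by an endomorphism $\varphi$ of a free group of rank $n$, then the rank of $G$ is the least rank of a subgroup containing $\img(\varphi^n)$, and $G$ is free if and only if $\img(\varphi^n)=\img(\varphi^{n+1})$. This happens exactly when all open subgroups of $G$ have free maximal pronilpotent quotients. Unless $G$ is procyclic, it involves every finite group, so it cannot be relatively free without being free. This solves the freeness problem for Sch\"utzenberger groups of primitive substitutions. In particular, those of aperiodic substitutions of constant length are not free with respect to any pseudovariety. In contrast, every second countable projective profinite group is the Sch\"utzenberger group of some minimal shift space.
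\end{abstract}

\maketitle

\section{Introduction}

Almeida attached to every minimal shift space a maximal subgroup of a free profinite monoid, now called its \emph{Sch\"utzenberger group} \cite{Almeida2007}. For the shift space of a primitive aperiodic substitution, Almeida and Costa found a presentation of this group in terms of the $\omega$-power of a free group endomorphism \cite{AC}. Groups with such a presentation are said to be \emph{$\omega$-presented}. Some are free profinite groups, while others, like the group of the Thue--Morse substitution, are not even relatively free. This led to the problem of telling the cases apart \cite[Problem~8.3]{AC}.

The closest earlier results are due to Goulet-Ouellet. In \cite{GOnil}, he computed the maximal pronilpotent quotient of an $\omega$-presented group and derived necessary conditions for absolute and relative freeness. He deduced that the group of a primitive aperiodic substitution of constant length is not absolutely free. In \cite{GOfree}, he showed that if the presentation is minimal, as it is when the incidence matrix has non-zero determinant, then the group is free precisely when the endomorphism is an automorphism. He pointed out that no method was known for finding a minimal presentation. He also proved that relative and absolute freeness coincide for invertible substitutions. More recently, upper bounds for the rank were obtained in the S-adic setting by Almeida, Costa and Goulet-Ouellet \cite{ACG1}. (We have not been able to consult the sequel \cite{ACG2}, on invertible directive sequences.)

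The aim of this paper is to replace these partial tests by an exact criterion, valid with no hypothesis on the endomorphism. Let $G$ be $\omega$-presented by an endomorphism $\varphi$ of a free group of rank $n$. In \S\ref{ss:rank}, we show that the rank of $G$ is the least rank of a subgroup containing $\img(\varphi^n)$, and that a minimal $\omega$-presentation can be computed. Our main result (Theorem~\ref{t:main}) is that $G$ is free if and only if $\img(\varphi^n)=\img(\varphi^{n+1})$, and that relative freeness is equivalent to freeness unless $G$ is procyclic. The same theorem shows that the pronilpotent test of \cite{GOnil}, which is not sufficient for freeness, becomes sufficient when applied to all open subgroups. In \S\ref{ss:perfect}, we also answer a question from \cite{GOnil} about a perfect $\omega$-presented group.

The method, set up in \S\ref{s:periodic}, is to replace the incidence matrix by the Fox Jacobian of $\varphi$, evaluated at representations that are periodic under $\varphi$. Two outside ingredients are essential. One is the use of periodic points over finite fields, which comes from Borisov and Sapir's work on mapping tori \cite{BS}. The other is Jaikin-Zapirain's theorem that compressed subgroups of free groups are $L^2$-independent \cite{Jaikin}. The statement about open subgroups is an analogue of the theorem of Friedl and Vidussi that twisted Alexander polynomials detect fibered 3-manifolds \cite{FV}.

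In \S\ref{s:max}, we return to free profinite monoids. For primitive substitutions, relative and absolute freeness turn out to be the same decidable property, and it always fails in the aperiodic constant length case (\S\ref{ss:subs}). The restriction to substitutions cannot be dropped: using \cite{ACG1}, we realize every second countable projective profinite group by a minimal shift space (\S\ref{ss:minimal}). This answers Zalesskii's question, recalled in \cite[\S3.3]{GOnil}, of whether free pro-$p$ groups occur. We end with some examples (\S\ref{ss:examples}).

\section{Periodic representations}
\label{s:periodic}

This section collects our tools. The first two subsections describe the finite quotients and the cohomology of an $\omega$-presented group. The last two give conditions under which the Fox Jacobian is invertible.

Throughout \S\S\ref{s:periodic} and \ref{s:omega}, $A$ is a finite set with $n$ elements, $F=F(A)$ is the free group on $A$, and $\varphi\in\en(F)$. The continuous extension $\widehat\varphi$ of $\varphi$ to the profinite completion $\widehat F$ has an idempotent power $\widehat\varphi^\omega=\lim_k\widehat\varphi^{k!}$. The group \emph{$\omega$-presented by $\varphi$} is
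\[
G=\langle A\mid \widehat\varphi^\omega(a)a^{-1} : a\in A\rangle\cong\img(\widehat\varphi^\omega),
\]
and it is projective \cite[\S3.1]{GOnil}. We identify $G$ with $\img(\widehat\varphi^\omega)$ and let $\pi\from F\to G$ be the restriction of $\widehat\varphi^\omega$. Note that $\pi(F)$ is dense in $G$. The \emph{rank} $\dee(U)$ of a profinite group $U$ is its least number of topological generators, and $\dee_p(U)$ is the rank of its maximal pro-$p$ quotient.

\subsection{Periodic homomorphisms}
\label{ss:hom}

Call a homomorphism $\rho$ defined on $F$ \emph{periodic} if $\rho\varphi^k=\rho$ for some $k\geq1$. For a finite target, it is enough that $\rho\varphi^k$ be conjugate to $\rho$, since the conjugating element has finite order. The next lemma is essentially \cite[Proposition~3.2]{AC}.

\begin{lemma}\label{l:periodic}
A homomorphism $\rho$ from $F$ to a finite group $Q$ is periodic if and only if $\rho=\gamma\pi$ for some continuous homomorphism $\gamma\from G\to Q$.
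\end{lemma}

\begin{proof}
Let $\widehat\rho$ be the extension of $\rho$ to $\widehat F$. Both conditions are equivalent to $\widehat\rho\,\widehat\varphi^\omega=\widehat\rho$.
\end{proof}

Let $N_i$ be the intersection of the kernels of the periodic homomorphisms from $F$ to groups of order at most $i$. As $\rho\mapsto\rho\varphi$ permutes these homomorphisms, we have $\varphi^{-1}(N_i)=N_i$, so $\varphi$ induces an automorphism of the finite group $F/N_i$. By Lemma~\ref{l:periodic}, the closures $G_i$ of the groups $\pi(N_i)$ form a basis of open normal subgroups of $G$, and $G/G_i\cong F/N_i$. We need two existence results for periodic points.

\begin{theorem}[{Borisov and Sapir \cite[Theorem~1.2 and Lemma~2.2]{BS}}]\label{t:BS}
If $\varphi$ is injective, then $\bigcap_iN_i=1$.
\end{theorem}

\begin{theorem}[{Hrushovski; see \cite[Corollary~0.4]{Varshavsky}}]\label{t:Hr}
The periodic points of a dominant self-morphism of a variety over $\overline{\ff}_p$ are Zariski dense.
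\end{theorem}

\subsection{Twisted dimension formula}
\label{ss:twisted}

The \emph{Fox Jacobian} of $\varphi$ is the $A\times A$ matrix $J$ over $\zz[F]$ whose entries are defined by
\[
\varphi(a)-1=\sum_{b\in A}J(a,b)\,(b-1).
\]
Given a matrix $X$ over $\zz[F]$ and a representation $\rho\from F\to\GL(V)$, we write $X(\rho)$ for the block matrix obtained by applying $\rho$ to the entries. For the trivial representation, $J(1)$ is the transpose of the incidence matrix of $\varphi$.

Evaluation on $A$ identifies the space $Z^1(F,\rho)$ of 1-cocycles with $V^A$. Under this identification, $J(\rho)$ is the map
\begin{equation}\label{e:cocycle}
Z^1(F,\rho)\to Z^1(F,\rho\varphi),\qquad c\mapsto c\varphi.
\end{equation}

For an open subgroup $U\leq G$ and a finite continuous $\ff_p[U]$-module $V$, put
\[
e(U,V)=\dim Z^1(U,V)-\dim V=\dim H^1(U,V)-\dim H^0(U,V),
\]
where cocycles are continuous and dimensions are taken over $\ff_p$. We use the following properties freely.
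\begin{itemize}
\item We have $e(U,\ff_p)=\dee_p(U)-1$ and $e(U,V)\leq(\dee(U)-1)\dim V$.
\item The function $e(U,-)$ is additive on short exact sequences. Indeed, $U$ is projective, so $H^2(U,-)$ vanishes \cite[Chapter~7]{RZ}.
\item If $W\leq U$ is open, then $e(U,\Ind_W^UV)=e(W,V)$, by Shapiro's lemma.
\end{itemize}
By Lemma~\ref{l:periodic}, the finite $\ff_p[G]$-modules are the periodic finite-dimensional representations of $F$ over $\ff_p$. The case $V=\ff_p$ of the next statement is the dimension formula of \cite[Proposition~3.5]{GOnil}.

\begin{proposition}\label{p:twisted}
Let $\rho\from F\to\GL(V)$ be a finite-dimensional representation over $\ff_p$ with $\rho\varphi^k=\rho$. Then $\dim Z^1(G,V)$ is the number of non-zero eigenvalues, counted with multiplicity, of
\[
T=J(\rho\varphi^{k-1})\cdots J(\rho\varphi)J(\rho).
\]
In particular, $e(G,V)\leq(n-1)\dim V$, with equality if and only if $J(\rho\varphi^j)$ is invertible for every $j\geq0$.
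\end{proposition}

\begin{proof}
A cocycle $c$ amounts to a homomorphism $(c,\rho)\from F\to V\rtimes\GL(V)$. By Lemma~\ref{l:periodic} and \eqref{e:cocycle}, it comes from $G$ exactly when $c$ is a periodic point of $T$. As $V^A$ is finite, these points form the largest subspace on which $T$ acts bijectively.
\end{proof}

\subsection{Reduced endomorphisms}

\begin{definition}
The endomorphism $\varphi$ is \emph{reduced} if $\varphi(F)$ lies in no subgroup of $F$ of rank less than $n$.
\end{definition}

A reduced endomorphism is injective, because its image has rank $n$ and free groups of finite rank are Hopfian. The next lemma extends \cite[Proposition~3.6]{GOfree}.

\begin{lemma}\label{l:reduce}
One can compute a finitely generated subgroup $K\leq F$ such that $\img(\varphi^n)\leq K$, $\varphi(K)\leq K$, and the restriction $\psi\in\en(K)$ of $\varphi$ is reduced. For any such $K$, the group $G$ is $\omega$-presented by $\psi$, and $\psi$ is surjective if and only if $\img(\varphi^n)=\img(\varphi^{n+1})$.
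\end{lemma}

\begin{proof}
Put $K_0=F$. As long as possible, choose $K_{i+1}$ of smaller rank than $K_i$ with $\varphi(K_i)\leq K_{i+1}\leq K_i$. Then $\varphi(K_{i+1})\leq K_{i+1}$ and $\img(\varphi^{i+1})\leq K_{i+1}$. The process stops after at most $n$ steps, at a suitable $K$. It is effective: an overgroup of $\varphi(K_i)$ of least rank in $K_i$ is an algebraic extension, and these form a finite computable set \cite{MVW}.

By M.~Hall's theorem, the closure $\overline K$ of $K$ in $\widehat F$ is the profinite completion of $K$, and $\widehat\varphi$ restricts on it to $\widehat\psi$. Since $\img(\widehat\varphi^\omega)\leq\overline K$, we get $G=\widehat\varphi^\omega(\overline K)=\img(\widehat\psi^\omega)$.

If $\psi$ is surjective, then $\img(\varphi^j)=K$ for all $j\geq n$. Conversely, if $\img(\varphi^n)=\img(\varphi^{n+1})$, then
\[
\psi^n(K)\leq\img(\varphi^n)=\img(\varphi^{2n+1})\leq\psi^{n+1}(K).
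\]
As $\psi$ is injective, this gives $K=\psi(K)$.
\end{proof}

For a normal subgroup $N$ of finite index in $F$ and a matrix $X$ over $\zz[F]$, let $r_N(X)$ be the rank of $X(\rho)$ divided by $[F:N]$, where $\rho$ is the regular representation $\qq[F/N]$.

\begin{theorem}[Jaikin-Zapirain, L\"uck]\label{t:JL}
Let $\varphi$ be reduced, and let $(L_i)$ be a decreasing sequence of normal subgroups of finite index in $F$ with trivial intersection. Then $r_{L_i}(J)$ tends to $n$.
\end{theorem}

\begin{proof}
The subgroup $H=\varphi(F)$ is free on $\varphi(A)$, and it is \emph{compressed}: it lies in no subgroup of smaller rank. By \cite[Corollary~1.2]{Jaikin}, compressed subgroups are $L^2$-independent. This means that the natural map
\[
\mathcal D\otimes_{\qq[H]}I_H\to\mathcal D\otimes_{\qq[F]}I_F
\]
is injective, where $I_H$ and $I_F$ are the augmentation ideals and $\mathcal D$ is the Linnell division ring of $F$. In the bases $(\varphi(a)-1)_a$ and $(b-1)_b$, this map has matrix $J$. Hence $J$ has von Neumann rank $n$. By L\"uck's approximation theorem \cite{Luck}, the von Neumann rank of a matrix $X$ over $\zz[F]$ is $\lim_ir_{L_i}(X)$.
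\end{proof}

\subsection{Induced representations}

Proposition~\ref{p:twisted} calls for exact invertibility, whereas Theorem~\ref{t:JL} is only asymptotic. We bridge the gap with an integrality argument, of a kind familiar from work on the Atiyah conjecture.

Let $N\trianglelefteq F$ have finite index $t$. Recall that $F/[N,N]$ is torsion-free. Indeed, suppose that $x$ has finite order modulo $[N,N]$, and let $L=\langle x\rangle N$. Since $L/[L,L]$ is torsion-free, $x\in[L,L]\leq N$. Since $N/[N,N]$ is torsion-free, $x\in[N,N]$.

More generally, let $N'\trianglelefteq F$ be such that $[N,N]\leq N'\leq N$ and $\Lambda=F/N'$ is torsion-free. Then $B=N/N'$ is free Abelian of finite rank. For a commutative ring $R$ and an $m\times m$ matrix $X$ over $R[F]$, let $\Delta(X)\in R[B]$ be the determinant of left multiplication by $X$ on $R[\Lambda]^m$, which is a free right $R[B]$-module of rank $mt$. If $\kk$ is a field that is an $R$-algebra and $\chi\from B\to\kk^\times$ is a character, then
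\begin{equation}\label{e:delta}
\chi(\Delta(X))=\det X(\Ind_N^F\chi).
\end{equation}

\begin{lemma}\label{l:integral}
If $X$ is an $m\times m$ matrix over $\zz[F]$ with $r_N(X)>m-1$, then $\Delta(X)\neq0$.
\end{lemma}

\begin{proof}
The rational group algebra of a torsion-free polycyclic-by-finite group has no zero divisors \cite{FS}, and this applies to $\Lambda$. Let $C$ be the subring of $\qq[B]$ fixed by the conjugation action of the finite group $F/N$. It is central in $\qq[\Lambda]$, and $\qq[B]$ is a finitely generated $C$-module. Inverting the non-zero elements of $C$ therefore turns $\qq[B]$ into its field of fractions $E$, and $\qq[\Lambda]$ into a division ring $D$ of dimension $t$ over $E$.

Left multiplication by $X$ on $D^m$ is right $D$-linear, so its rank over $E$ is a multiple of $t$. This rank is at least the rank $t\,r_N(X)>(m-1)t$ of the specialization at the trivial character of $B$. So it equals $mt$.
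\end{proof}

\section{\texorpdfstring{$\omega$}{omega}-presented groups}
\label{s:omega}

We now construct three kinds of periodic representations. The first kind makes the Jacobian invertible and yields the rank (\S\ref{ss:rank}). The second makes it singular (\S\ref{ss:singular}), and the third has large image (\S\ref{ss:sections}). They are combined in \S\ref{ss:freeness}.

\subsection{Rank formula}
\label{ss:rank}

\begin{proposition}\label{p:generic}
Let $\varphi$ be reduced and $U\leq G$ be open. There are an open normal subgroup $W$ of $G$ contained in $U$, a prime $\ell$, and a cyclic group $\Xi$ of continuous characters $W\to\ff_\ell^\times$ such that
\[
e(W,\chi)=(n-1)[G:W]\quad\text{for every generator $\chi$ of $\Xi$.}
\]
\end{proposition}

\begin{proof}
By Theorems~\ref{t:BS} and \ref{t:JL}, there is $i$ such that $G_i\leq U$ and $r_{N_i}(J)>n-1$. Put $N=N_i$ and $W=G_i$.

\emph{Step 1.} The kernels of the powers of $\varphi$ acting on $N/[N,N]$ stabilize, say from the $k$th on. Let $N'=\varphi^{-k}([N,N])$. This is a normal subgroup of $F$, and $[N,N]\leq N'\leq N$ because $\varphi^{-1}(N)=N$. The group $F/N'$ embeds in $F/[N,N]$ via $\varphi^k$, so it is torsion-free. By the choice of $k$, the endomorphism $\mu$ induced by $\varphi$ on $B=N/N'$ is injective. By Lemma~\ref{l:integral}, the element $f=\Delta(J)$ of $\zz[B]$ is non-zero.

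\emph{Step 2.} Write $B\cong\zz^s$ additively. For $v\neq0$ and $q>\|\mu\|$, we have $\|(q-\mu)v\|\geq q-\|\mu\|$. So we can choose a prime $q$, not dividing $\det\mu$, such that $q-\mu$ is injective and the elements of the support of $f$ are distinct in $B_q=B/(q-\mu)B$. The order $|\det(q-\mu)|$ of $B_q$ is prime to $q$. The image of $f$ in $\zz[B_q]$ is non-zero, so $\chi_0(f)\neq0$ for some complex character $\chi_0$ of $B_q$. Let $m$ be the order of $\chi_0$, and note that $\chi_0\mu=\chi_0^q$.

Choose a prime $\ell\equiv1\pmod m$ that does not divide the norm of $\chi_0(f)\in\zz[\zeta_m]$. Composing $\chi_0$ with the ring homomorphisms $\zz[\zeta_m]\to\ff_\ell$ gives all the generators of a cyclic group $\Xi$ of characters $N\to\ff_\ell^\times$, of order $m$. Each generator $\chi$ satisfies $\chi(f)\neq0$, and $\chi\varphi=\chi^q$ is again a generator.

\emph{Step 3.} Let $\chi$ generate $\Xi$ and put $\rho=\Ind_N^F\chi$. Since $\varphi$ permutes $F/N$, the rule $g\otimes1\mapsto\varphi(g)\otimes1$ defines an isomorphism from $\Ind_N^F(\chi\varphi)$ to $\rho\varphi$. Hence $\rho\varphi^j\cong\Ind_N^F(\chi^{q^j})$ for all $j\geq0$. It follows that $\rho$ is periodic and, by \eqref{e:delta}, that every $J(\rho\varphi^j)$ is invertible.

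Thus $\rho$ is a continuous representation of $G$. As $N$ acts through $\chi$ on the line spanned by $1\otimes1$, the character $\chi$ extends continuously to $W$, and $\rho=\Ind_W^G\chi$. Proposition~\ref{p:twisted} gives $e(W,\chi)=e(G,\rho)=(n-1)[G:W]$.
\end{proof}

\begin{theorem}[Rank formula]\label{t:rank}
For every $\varphi\in\en(F)$, the rank $\dee(G)$ is the least rank of a subgroup of $F$ containing $\img(\varphi^n)$. It equals $n$ if and only if $\varphi$ is reduced, and an $\omega$-presentation with $\dee(G)$ generators is computable from $\varphi$. Moreover, every open subgroup $U\leq G$ satisfies Schreier's formula
\[
\dee(U)-1=(\dee(G)-1)[G:U].
\]
\end{theorem}

\begin{proof}
Suppose first that $\varphi$ is reduced. With $W$ and $\chi$ as in Proposition~\ref{p:generic},
\[
(n-1)[G:W]=e(U,\Ind_W^U\chi)\leq(\dee(U)-1)[U:W].
\]
So $\dee(U)-1\geq(n-1)[G:U]$. The reverse inequality holds for open subgroups of any $n$-generated group. Taking $U=G$ gives $\dee(G)=n$.

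In general, apply this to the endomorphism $\psi$ of Lemma~\ref{l:reduce}. We get Schreier's formula, and $\dee(G)$ is the rank of $K$, which contains $\img(\varphi^n)$. If $L$ is any subgroup containing $\img(\varphi^n)$, then $G=\widehat\varphi^\omega(\overline L)$, so $\dee(G)$ is at most the rank of $L$. In particular, $\dee(G)<n$ when $\varphi$ is not reduced.
\end{proof}

\subsection{Singular representations}
\label{ss:singular}

When $\varphi$ is not surjective, it is easy to find a representation at which $J$ is singular. The difficulty is to find a periodic one. We get it by twisting a generic periodic representation by a solvable one.

\begin{proposition}\label{p:singular}
Let $\varphi$ be reduced. If $J(\rho)$ is invertible for every periodic finite-dimensional representation $\rho$ over a finite field, then $\varphi$ is an automorphism.
\end{proposition}

\begin{proof}
\emph{Step 1.} We claim that every homomorphism $\rho$ from $F$ onto a finite solvable group $Q$ is periodic. We use induction on the order of $Q$. Let $V$ be a minimal normal subgroup of $Q$, which is elementary Abelian. The induced map $\bar\rho\from F\to Q/V$ satisfies $\bar\rho\varphi^k=\bar\rho$ for some $k\geq1$, so $V$ is a periodic representation of $F$.

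The lifts of $\bar\rho$ to $Q$ are the maps $w\mapsto c(w)\rho(w)$ with $c\in Z^1(F,V)$. If $c_0$ corresponds to the lift $\rho\varphi^k$, then composition with $\varphi^k$ acts on lifts by $c\mapsto c\varphi^k+c_0$. By \eqref{e:cocycle} and the hypothesis, this is a permutation of a finite set. So $\rho$ is periodic, as claimed.

\emph{Step 2.} Suppose that $\varphi(F)\neq F$. By M.~Hall's theorem, $\varphi(F)$ maps to a proper subgroup of some finite quotient $F/L$. Let $\rho_0\from F\to\GL_d(\zz)$ be the regular representation of $F/L$, and let $v$ be the sum of the elements of that proper subgroup. The cocycle $c(w)=\rho_0(w)v-v$ is non-zero and $c\varphi=0$. Hence $\det J(\rho_0)=0$.

For a commutative ring $R$ and $\rho\from F\to\GL_d(R)$, let $J^\rho$ be the $nd\times nd$ matrix over $R[F]$ obtained from $J$ by replacing each $w\in F$ with the block $\rho(w)w$. Thus $J^\rho(\sigma)=J(\rho\otimes\sigma)$ for every representation $\sigma$.

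Take a decreasing sequence $(L_i)$ of normal subgroups of $F$ of 2-power index with trivial intersection. The representation $\rho_0\otimes\qq[F/L_i]$ is a direct sum of copies of $\qq[F/(L\cap L_i)]$. By Theorem~\ref{t:JL},
\[
r_{L_i}(J^{\rho_0})=d\cdot r_{L\cap L_i}(J)\longrightarrow nd.
\]
Fix $N=L_i$ with $r_N(J^{\rho_0})>nd-1$, and form $\Delta$ with $N'=[N,N]$ and $B=N/N'$.

By Lemma~\ref{l:integral}, $\Delta(J^{\rho_0})\neq0$. By \eqref{e:delta}, the sum of its coefficients is $\det J(\rho_0\otimes\qq[F/N])$. This is zero, because $\rho_0$ is a direct summand of $\rho_0\otimes\qq[F/N]$. So $\Delta(J^{\rho_0})$ has at least two non-zero coefficients. Choose two of them, and a prime $p$ dividing neither.

\emph{Step 3.} Identify the representations $F\to\GL_d(\overline\ff_p)$ with the points of the irreducible variety $Y=\GL_d(\overline\ff_p)^A$. The coefficients of $\Delta(J^\rho)$ are integer polynomials in the entries of the matrices $\rho(a)^{\pm1}$. So the two chosen coefficients are non-zero on an open subset $\Omega\subseteq Y$, and $\Omega$ contains the reduction of $\rho_0$.

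The morphism $\rho\mapsto\rho\varphi$ of $Y$ fixes the trivial representation. Its differential there is $J(1)\otimes\mathrm{id}$, which is invertible modulo $p$ by hypothesis. The morphism is therefore dominant, and Theorem~\ref{t:Hr} provides a periodic $\rho\in\Omega$.

The Laurent polynomial $\Delta(J^\rho)\in\overline\ff_p[B]$ has at least two terms, so it is not a unit. By the Nullstellensatz, it vanishes at some character $\chi\from B\to\overline\ff_p^\times$. The representation $\sigma=\Ind_N^F\chi$ is defined over a finite field. Its image is solvable, since $N$ acts by diagonal matrices and $F/N$ is a 2-group. By Step~1, $\sigma$ is periodic, and hence so is $\rho\otimes\sigma$. But $\det J(\rho\otimes\sigma)=0$ by \eqref{e:delta}, contrary to the hypothesis.
\end{proof}

\subsection{Finite sections}
\label{ss:sections}

To deal with relative freeness, we use two results on algebraic groups, which we state for $\PGL_d$ in characteristic 5. Here $d\geq2$ and $\kk=\overline\ff_5$.

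\begin{theorem}[{Breuillard, Green, Guralnick and Tao \cite[Theorem~1.1]{BGGT}}]\label{t:BGGT}
If $\kk'$ is an uncountable algebraically closed extension of $\kk$, then $\PGL_d(\kk')$ contains a free group of rank 2 whose non-Abelian subgroups are all Zariski dense.
\end{theorem}

\begin{theorem}[{Larsen and Pink \cite[Theorems~0.5 and 0.6]{LP}}]\label{t:LP}
There is a finite-dimensional rational representation $V$ of $\PGL_d(\kk)$ with the following property. If $\Gamma\leq\PGL_d(\kk)$ is finite and every $\Gamma$-invariant subspace of $V$ is $\PGL_d(\kk)$-invariant, then $\Gamma$ contains a copy of $\PSL_d(q)$ or $\PSU_d(q)$ for some power $q$ of $5$.
\end{theorem}

\begin{proposition}\label{p:sections}
If $G$ is not procyclic, then every finite group embeds in a finite continuous quotient of $G$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:reduce}, we may assume that $\varphi$ is injective, and $n\geq2$. Let $\Phi$ be the morphism $\rho\mapsto\rho\varphi$ of $\PGL_d(\kk)^A$. The Zariski closures of the images of the powers $\Phi^j$ form a decreasing chain of irreducible varieties. It stabilizes, for $j\geq j_0$ say, at a variety $Y$ which $\Phi$ maps dominantly to itself.

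Take $V$ as in Theorem~\ref{t:LP}. Let $\Omega$ be the set of $\rho\in Y$ such that $\rho(F)$ and $\PGL_d(\kk)$ have the same linear span in $\en(V)$. This asks that the images of finitely many words attain the largest possible rank, so $\Omega$ is open in $Y$.

By Theorem~\ref{t:BGGT}, there is an embedding $\rho_1\from F\to\PGL_d(\kk')$ under which all non-Abelian subgroups are dense. Then $\rho_1\varphi^{j_0}$ is a $\kk'$-point of $Y$ with dense image, hence a $\kk'$-point of $\Omega$. So $\Omega$ is non-empty, and by Theorem~\ref{t:Hr} it contains a periodic $\kk$-point $\rho$.

The group $\rho(F)$ is finite, and it is a quotient of $G$ by Lemma~\ref{l:periodic}. By Theorem~\ref{t:LP}, it contains $\PSL_d(q)$ or $\PSU_d(q)$. Both of these contain the alternating group of degree $d$, as permutation matrices, and $d$ is arbitrary.
\end{proof}

\subsection{Freeness}
\label{ss:freeness}

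A profinite group is \emph{relatively free} if it is a free pro-$\mathbf H$ group for some pseudovariety $\mathbf H$ of finite groups, and \emph{absolutely free} if $\mathbf H$ can be taken to consist of all finite groups. We write $\Qnil(U)$ for the maximal pronilpotent quotient of $U$. When $U$ is projective, $\Qnil(U)$ is the product over all primes $p$ of the free pro-$p$ groups of rank $\dee_p(U)$ \cite[Proposition~2.6]{GOnil}. So it is free pronilpotent exactly when $\dee_p(U)$ does not depend on $p$. We can now prove our main result.

\begin{theorem}\label{t:main}
Let $G$ be $\omega$-presented by an endomorphism $\varphi$ of a free group of rank $n$. The following are equivalent.
\begin{enumerate}
\item\label{i:free} $G$ is absolutely free.
\item\label{i:stable} $\img(\varphi^n)=\img(\varphi^{n+1})$.
\item\label{i:nil} $\Qnil(U)$ is a free pronilpotent group for every open subgroup $U\leq G$.
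\end{enumerate}
If $G$ is not procyclic, then they are also equivalent to:
\begin{enumerate}[resume]
\item\label{i:rel} $G$ is relatively free.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:reduce}, we may assume that $\varphi$ is reduced, in which case \ref{i:stable} says that $\varphi$ is an automorphism.

\emph{\ref{i:stable} implies \ref{i:free}.} The idempotent $\widehat\varphi^\omega$ is then an automorphism, so $G=\widehat F$.

\emph{\ref{i:free} implies \ref{i:nil}.} Open subgroups of free profinite groups are free.

\emph{\ref{i:nil} implies \ref{i:stable}.} For $U$ open, let $\delta(U)$ be the common value of the numbers $\dee_p(U)-1$. If $U'\trianglelefteq U$ is open of prime index $p$, then all composition factors of $\ff_p[U/U']$ are trivial. Therefore
\[
\delta(U')=e(U,\ff_p[U/U'])=p\,e(U,\ff_p)=p\,\delta(U).
\]
By induction, $\delta(U')=[U:U']\,\delta(U)$ whenever $U/U'$ is cyclic.

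Let $\rho\from F\to\GL(V)$ be a periodic representation over a finite field of characteristic $p$. We view $V$ as an $\ff_p[G]$-module. Apply Proposition~\ref{p:generic} to the kernel of the action of $G$, and let $W$, $\ell$ and $\Xi$ be the result.

For a divisor $r$ of the order of $\Xi$, let $W_r$ be the common kernel of the characters $\xi\in\Xi$ with $\xi^r=1$. Then $W/W_r$ is cyclic of order $r$, and $\ff_\ell[W/W_r]$ is the direct sum of these characters. Hence
\[
\sum_{\xi\in\Xi,\ \xi^r=1}e(W,\xi)=\delta(W_r)=r\,\delta(W).
\]
By M\"obius inversion, the average of $e(W,\xi)$ over the generators of $\Xi$ is $\delta(W)$. So $\delta(W)=(n-1)[G:W]$, which means that
\[
e(G,\ff_p[G/W])=(n-1)\dim\ff_p[G/W].
\]
Each composition factor $S$ of $\ff_p[G/W]$ satisfies $e(G,S)\leq(n-1)\dim S$, and additivity forces equality. Since $W$ acts trivially on $V$, the composition factors of $V$ are among these, and $e(G,V)=(n-1)\dim V$. By Proposition~\ref{p:twisted}, $J(\rho)$ is invertible. Now Proposition~\ref{p:singular} shows that $\varphi$ is an automorphism.

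Finally, \ref{i:free} always implies \ref{i:rel}. If $G$ is free pro-$\mathbf H$ and not procyclic, then $\mathbf H$ contains every finite group by Proposition~\ref{p:sections}, so \ref{i:free} holds.
\end{proof}

The procyclic case is a true exception, but an easy one. By Theorem~\ref{t:rank}, a procyclic $G$ is $\omega$-presented by $a\mapsto a^m$ for some integer $m$. Then $G=\prod_{p\nmid m}\zz_p$, which is always relatively free.

The first part of the next corollary was proved in \cite[Theorem~4.1]{GOfree} under the stronger hypothesis that the incidence matrix has non-zero determinant.

\begin{corollary}\label{c:decide}
If $\varphi$ is injective, then $G$ is absolutely free if and only if $\varphi$ is an automorphism. For arbitrary $\varphi$, one can compute $\dee(G)$ and decide whether $G$ is absolutely free and whether it is relatively free.
\end{corollary}

\begin{proof}
For injective $\varphi$, condition \ref{i:stable} is equivalent to $\varphi(F)=F$. In general, it can be checked by Stallings foldings, and $\dee(G)$ is computable by Theorem~\ref{t:rank}.
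\end{proof}

\subsection{The perfect example}
\label{ss:perfect}

Let $P$ be the group $\omega$-presented by
\[
\psi\from 0\mapsto010^{-1}1^{-1},\quad 1\mapsto0.
\]
It is shown in \cite[\S3.5]{GOnil} that $P$ is perfect. Question~3.13 of that paper asks whether the following statement, checked there for $m\leq12$, always holds.

\begin{proposition}
For every $m\geq2$, the group $\SL_2(\ff_{2^m})$ is a continuous quotient of $P$.
\end{proposition}

\begin{proof}
To a pair $(u,v)$ in $\SL_2(\overline\ff_2)$, attach the triple $(x,y,z)=(\tr u,\tr v,\tr uv)$. We use some classical facts (see \cite{Macbeath}). Every triple occurs, and the trace of any word in $u,v$ is an integer polynomial in $x,y,z$. The trace of $uvu^{-1}v^{-1}$ is $x'=x^2+y^2+z^2+xyz$. If $x'\neq0$, then the triple determines the pair up to conjugacy.

Composition with $\psi$ sends $(u,v)$ to $(uvu^{-1}v^{-1},u)$. By the identity $\tr(gh)+\tr(g^{-1}h)=\tr g\tr h$, the new triple is $(x',x,x(x'+1))$. So the surface $z=y(x+1)$ is invariant, and on it the map becomes
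\[
T(x,y)=(x',y')=(x(x+y^2),\,x).
\]
Let $S$ be the set of $(x,y)\in\ff_{2^m}^2$ with $xy(x+y^2)\neq0$. Since $x'+y'^2=xy^2$, we have $T(S)\subseteq S$. The same identity recovers $y^2$ from $x'$ and $y'$, so $T$ permutes $S$.

Let $x$ generate $\ff_{2^m}^\times$. Then $(x,1)\in S$, so a pair with triple $(x,1,x+1)$ is periodic up to conjugacy, hence periodic. The finite group $\Gamma$ it generates is a non-trivial quotient of $P$, so it is perfect. By Dickson's classification, a non-solvable finite subgroup of $\SL_2(\overline\ff_2)$ is conjugate to some $\SL_2(\ff_{2^k})$. The traces of the elements of $\Gamma$ generate $\ff_{2^m}$, so $k=m$.
\end{proof}

\section{Maximal subgroups of free profinite monoids}
\label{s:max}

We apply the results of \S\ref{s:omega} to primitive substitutions in \S\ref{ss:subs}, and show in \S\ref{ss:minimal} that they do not extend to all minimal shift spaces. We write $G(X)$ for the Sch\"utzenberger group of a minimal shift space $X$, and $G(\varphi)$ when $X$ is defined by a primitive substitution $\varphi$. Background may be found in \cite[\S\S4.1--4.2]{GOnil}.

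\subsection{Primitive substitutions}
\label{ss:subs}

If $\varphi$ is periodic, then $G(\varphi)$ is free of rank 1 \cite[\S4.1]{GOnil}, so we assume that it is aperiodic. One can compute a \emph{return substitution} $\tau$ of $\varphi$. This is a primitive substitution on the alphabet of return words to a connection of $\varphi$. It satisfies $\theta\tau=\varphi^k\theta$, where $k\geq1$ and $\theta$ maps each letter to the return word it stands for. By \cite[Theorem~6.2]{AC}, the group $G(\varphi)$ is $\omega$-presented by $\tau$. If $\varphi$ is proper, then $G(\varphi)$ is also $\omega$-presented by $\varphi$ itself \cite[Theorem~6.4]{AC}.

\begin{theorem}\label{t:subs}
Let $\varphi$ be a primitive aperiodic substitution, and let $\tau$ be a return substitution of $\varphi$ on $n$ letters, viewed as a free group endomorphism. The rank of $G(\varphi)$ is the least rank of a subgroup containing $\img(\tau^n)$, and it is at least 2. Every finite group embeds in a finite quotient of $G(\varphi)$. Moreover, the following decidable conditions are equivalent.
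\begin{enumerate}
\item $G(\varphi)$ is absolutely free.
\item $G(\varphi)$ is relatively free.
\item $\img(\tau^n)=\img(\tau^{n+1})$.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of \S\ref{s:omega}, it suffices to prove that $\img(\tau^n)$ is not cyclic. If it were, then the positive words $\tau^n(c)$ would commute pairwise, so they would be powers of a single word $w$. Then $\varphi^{kj}\theta(c)=\theta\tau^j(c)$ would be a power of $\theta(w)$ for all $j\geq n$. By primitivity, every word in the language of $\varphi$ is a factor of such a word, so $\varphi$ would be periodic.
\end{proof}

This upgrades the main application of \cite{GOnil} from absolute to relative freeness.

\begin{corollary}\label{c:uniform}
Let $\varphi$ be a primitive aperiodic substitution. If $\varphi$ has constant length, or more generally if the product of the non-zero eigenvalues of its incidence matrix is not $\pm1$, then $G(\varphi)$ is not free with respect to any pseudovariety.
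\end{corollary}

\begin{proof}
The group is not absolutely free by \cite[Proposition~4.11 and Theorem~4.12]{GOnil}. Apply Theorem~\ref{t:subs}.
\end{proof}

\subsection{Arbitrary minimal shift spaces}
\label{ss:minimal}

Let $\sigma_k\from A_{k+1}^+\to A_k^+$, for $k\geq0$, be injective homomorphisms, where each $A_k$ is finite with at least two letters. Put $\sigma_{0,k}=\sigma_0\cdots\sigma_{k-1}$. Suppose that, for each $k$:
\begin{itemize}
\item every word $\sigma_k(a)$ contains every letter of $A_k$;
\item the words $\sigma_k(a)$ have a common first letter and a common last letter;
\item a two-sided infinite word has at most one decomposition into words $\sigma_k(a)$.
\end{itemize}
Such a sequence is primitive, proper and recognizable, and it defines a minimal shift space $X$. Almeida, Costa and Goulet-Ouellet proved that
\[
\Lambda=\bigcap_k\img(\widehat\sigma_{0,k})\subseteq\widehat{A_0^+}
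\]
is then a group containing, hence equal to, a maximal subgroup that realizes $G(X)$ \cite[Theorem~1.1(i) and \S7]{ACG1}. Recall also that injective homomorphisms of finitely generated free semigroups have injective profinite extensions \cite{MSW}. With these facts, the following theorem needs only a short construction.

\begin{theorem}\label{t:realize}
A profinite group is isomorphic to $G(X)$ for some minimal shift space $X$ if and only if it is projective and second countable.
\end{theorem}

\begin{proof}
Closed subgroups of finitely generated free profinite monoids are second countable, and they are projective by \cite{RS}. Conversely, let $H$ be projective, with a countable basis $(U_k)$ of open normal subgroups.

\emph{Step 1.} We construct finite quotients $p_k\from H\to H_k$, surjective homomorphisms $\alpha_k\from A_k^+\to H_k$, and the maps $\sigma_k$. Start with $H_0=1$ and $A_0=\{0,1\}$.

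Given $\alpha_k$, let $E_k$ be the smallest quotient of $F(A_k)$ through which $\alpha_k$ and all homomorphisms to groups of order at most $k$ factor. It is finite. By projectivity, $p_k$ lifts to a continuous homomorphism $H\to E_k$. Choose $p_{k+1}$, with kernel inside $U_k$, such that this lift is $t_kp_{k+1}$ for some $t_k\from H_{k+1}\to E_k$. Choose any surjection $\alpha_{k+1}\from A_{k+1}^+\to H_{k+1}$ with $0,1\in A_{k+1}$.

For $a\in A_{k+1}$, pick pairwise distinct words $w_a\in A_k^+$, each containing all letters, such that $w_a$ represents $t_k\alpha_{k+1}(a)$ in $E_k$. Let $m$ be a multiple of $\card(E_k)$ larger than all the lengths $|w_a|$, and put
\[
\sigma_k(a)=0^m1^mw_a1^m.
\]
In a concatenation of these words, the occurrences of $0^m$ are exactly the beginnings of the blocks. So $\sigma_k$ is injective and the three conditions above hold. Moreover, $\sigma_k(a)$ represents $t_k\alpha_{k+1}(a)$ in $E_k$. In particular, $\alpha_k\sigma_k$ is $\alpha_{k+1}$ followed by the natural map $H_{k+1}\to H_k$.

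\emph{Step 2.} Each $x\in\Lambda$ has a unique preimage $x_k$ under $\widehat\sigma_{0,k}$. The rule $x\mapsto(\widehat\alpha_k(x_k))_k$ defines a continuous homomorphism $\Lambda\to\varprojlim H_k=H$. It is onto: for $h\in H$, the sets $\widehat\sigma_{0,k}(\widehat\alpha_k^{-1}(p_k(h)))$ are non-empty, closed and decreasing, and any point of their intersection maps to $h$.

Let $x$ be in the kernel, and let $\gamma$ be a continuous homomorphism from $\Lambda$ to a finite group $Q$. Then $\gamma=\gamma'\eta|_\Lambda$ for a continuous homomorphism $\eta$ from $\widehat{A_0^+}$ to a finite semigroup and a homomorphism $\gamma'\from\eta(\Lambda)\to Q$. By compactness, $\eta(\img\widehat\sigma_{0,k})=\eta(\Lambda)$ for some $k\geq\card(Q)$. The homomorphism $\gamma'\eta\widehat\sigma_{0,k}$ is then defined on all of $\widehat{A_k^+}$, and it factors through $E_k$. The image of $x_k$ in $E_k$ is $t_k\widehat\alpha_{k+1}(x_{k+1})=1$, so $\gamma(x)=1$. As $\gamma$ was arbitrary, $x=1$ and $\Lambda\cong H$.
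\end{proof}

In particular, free pro-$p$ groups of finite or countable rank are maximal subgroups of the free profinite monoid on two letters. When non-trivial, they are relatively free without being absolutely free.

\subsection{Examples}
\label{ss:examples}

We close with three examples in which the pronilpotent quotient of the group alone cannot settle relative freeness.

\begin{example}
The substitution $0\mapsto120$, $1\mapsto121$, $2\mapsto200$ of \cite[Example~4.15]{GOnil} has the return substitution $0\mapsto0011$, $1\mapsto01$. The maximal pronilpotent quotient of its group is procyclic and relatively free. The group itself has rank 2 by Theorem~\ref{t:subs}, and it is not relatively free by Corollary~\ref{c:uniform}.
\end{example}

\begin{example}
For $l\geq1$ and $k\neq l$, the substitution $0\mapsto0^k1$, $1\mapsto0^l1$ is primitive and aperiodic, and its group is free when $|k-l|=1$ \cite[Example~4.19]{GOnil}. Its incidence matrix has determinant $k-l$, so in all other cases the group is not relatively free. The test of \cite{GOnil} gives this only when some prime divides $k-l$ but not $k+1$.
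\end{example}

\begin{example}
Consider the proper primitive substitution
\[
\varphi\from a\mapsto aba,\quad b\mapsto abaca,\quad c\mapsto acaba.
\]
Its characteristic polynomial is $x(x^2-4x+1)$. The dominant eigenvalue is irrational, so $\varphi$ is aperiodic. By \cite[Theorem~3.6]{GOnil}, $\Qnil(G(\varphi))$ is free pronilpotent of rank 2. The determinant is zero, so \cite[Theorem~4.1]{GOfree} does not apply to $\varphi$ either.

In the basis $a$, $u=aba$, $v=ca$ of the free group, the image of $\varphi$ is $\langle u,v,ava^{-1}\rangle$. Any subgroup containing it has $\langle u,v\rangle$ as a proper free factor, so $\varphi$ is reduced. It is not surjective, because of its determinant. Hence $G(\varphi)$ has rank 3 and is not relatively free.
\end{example}

\end{document}
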